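\documentclass[12pt, a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{application}{Application}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MMS}{\mathrm{MMS}}

\title{On Truthful Mechanisms without Side Conditions: Structure and Tight Bounds on Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic truthful mechanisms that allocate $m$ indivisible goods to $n$ agents without money. The known strong impossibility results for fairness all need a side condition: that there are two agents and every good is allocated, or that the mechanism is non-bossy and neutral. Under these conditions only an $O(1/m)$ fraction of the maximin share (MMS) can be guaranteed. How fair can a mechanism be if truthfulness is the only requirement?

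We answer this question for submodular, XOS and subadditive valuations: for every fixed $n\geq2$, the best guarantee is $\Theta(1/\log m)$ of the MMS. The impossibility follows from a structural theorem that holds for every truthful mechanism on these classes. Any two agents have reports such that, for every $s\leq m$, one of the reports protects some $s$ goods from all bundles of at least $s$ goods that the other agent might seek. The matching mechanism runs deferred acceptance on a binary tree of bundles. We also show that non-bossiness alone forces the $O(1/m)$ bound for every fixed $n$, even for additive valuations.
\end{abstract}

\section{Introduction}\label{sec:intro}

A fair allocation algorithm is fair with respect to the preferences it is given. When preferences are private, its guarantee is therefore most convincing if reporting them truthfully is a dominant strategy. A basic problem in mechanism design without money is to determine how much fairness survives this requirement. We consider it for deterministic mechanisms that allocate $m$ indivisible goods to $n$ agents, and measure fairness by the fraction of the \emph{maximin share} (MMS) \cite{Budish11} that every agent is guaranteed. Without incentive constraints, a constant fraction can be guaranteed even for submodular and XOS valuations \cite{GHSSY22}.

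Two results give a much bleaker picture for truthful mechanisms. Amanatidis, Birmpas, Christodoulou and Markakis \cite{ABCM17} characterized the truthful mechanisms that allocate all goods to two additive agents. Babaioff and Manaker Morag \cite{BMM24} treated any number of agents and allowed goods to remain unallocated, but required the mechanism to be \emph{non-bossy} and \emph{neutral}. They showed that on strict preferences such a mechanism is a serial-quota mechanism, in which the agents pick fixed numbers of goods in a fixed order. Their theorem covers the additive, submodular, XOS and subadditive classes. In both settings the best guarantee is $O(1/m)$ of the MMS for fixed $n$, which is what one gets by letting every agent pick a single good.

These results do not tell us whether the obstacle is truthfulness or the conditions imposed along with it. For mechanisms that may discard goods and satisfy no side condition, the impossibility results we are aware of rule out only particular constants \cite{BF26}, and we know of no mechanism that improves on the order $1/m$. This leaves open the question that motivated \cite{BMM24}:

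\vspace{0.05in}
\emph{How much of the maximin share can be guaranteed when truthfulness is the only requirement?}
\vspace{0.05in}

The route taken in \cite{ABCM17,BMM24} is to list all the mechanisms and then inspect the list. No such list is known once the side conditions are dropped, so we ask for less:

\vspace{0.05in}
\emph{Is there a structural property, shared by all truthful mechanisms, that determines how fair they can be?}
\vspace{0.05in}

We find such a property for submodular valuations and all larger classes, and show that the bound it yields is attained.

\subsection{Our Main Result: The Optimal MMS Guarantee}

For a class $\VV$ of valuations, let $\rho^*(\VV,n,m)$ be the supremum of the values $\rho$ for which some deterministic truthful mechanism on $\VV$ always gives every agent a $\rho$ fraction of her MMS. Goods may be left unallocated. All logarithms are base $2$.

\begin{theorem}\label{thm:main}
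Let $n\geq2$ and $m\geq2n$. Let $\VV$ be any class of subadditive valuations that contains all submodular valuations. Then
\[
\frac{1}{n\,(\log(m/n)+3)}\;\leq\;\rho^*(\VV,n,m)\;\leq\;\frac{2\lceil\log n\rceil+4}{\lfloor\log(m/n)\rfloor}.
\]
In particular, $\rho^*(\VV,n,m)=\Theta(1/\log m)$ for every fixed $n$.
\end{theorem}

The upper bound makes no assumption of non-bossiness, neutrality, efficiency or computational complexity, and the mechanism may use the cardinal values in any way. It rests on the following theorem, which is our central contribution.

Single out agents $1$ and $2$, and fix the reports of everyone else. A set of goods is \emph{available} to one of the two agents, against a given report of the other, if some report of hers gets her all of these goods. A report $w$ \emph{protects $s$ goods} if there is a set $P$ of $s$ goods with the following property: every set that meets $P$ and is available to the other agent against $w$ has fewer than $s$ goods. A class of valuations is \emph{rich} if it induces every strict and monotone preference over bundles. The submodular class is rich (Lemma~\ref{lem:rich}).

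\begin{theorem}[Protection Theorem]\label{thm:protection}
Let $f$ be a deterministic truthful mechanism on a rich class, and fix any reports of agents $3,\ldots,n$. There are a report $w_1$ of agent $1$ and a report $w_2$ of agent $2$ such that, for every $s\in\{1,\ldots,m\}$, at least one of $w_1,w_2$ protects $s$ goods.
\end{theorem}

For example, consider the two-agent serial-quota mechanism in which agent $1$ picks $q$ goods and agent $2$ gets the rest. Agent $1$ protects $s$ goods for every $s\leq q$, because her pick is out of reach. Agent $2$ protects $s$ goods for every $s>q$, because agent $1$ never gets that many. The theorem says that every truthful mechanism divides the sizes $1,\ldots,m$ between the two agents in some such way. It is essential that a single pair of reports serves for all sizes.

The other half of Theorem~\ref{thm:main} is a mechanism.

\begin{theorem}\label{thm:mechanism}
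For all $m\geq n$ there is a deterministic mechanism that is truthful on the class of all valuations, and that gives every agent with a subadditive valuation at least a $\frac{1}{n(\log(m/n)+3)}$ fraction of her MMS. It runs in polynomial time and uses only each agent's ranking of $2m-1$ fixed bundles.
\end{theorem}

\paragraph{Proof outline.}
To prove the Protection Theorem we let the two agents chase each other. Agent $1$ names a bundle that she can obtain. Agent $2$ names a bundle that meets it and that she can obtain against some report in which agent $1$ puts her bundle first. Agent $1$ then names a bundle that meets the bundle of agent $2$, and so on. Each agent ranks her bundles in the order in which she named them. The key lemma (Lemma~\ref{lem:chase}) shows that once a bundle has been answered it never becomes available again. Hence no agent names the same bundle twice, and the chase ends.

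Now let each agent always name a largest possible bundle. The sizes begin at $m$ or below and end at $0$, so they fall through every threshold $s$. A step that falls through $s$ exhibits $s$ protected goods.

One of the two reports therefore protects goods at $\Omega(\log m)$ different scales, for fixed $n$. An opponent who spreads her value evenly over these scales can collect value from only a few of them at once. This gives the upper bound.

\subsection{Implications of Our Main Results}

\subsubsection{Fairness of Truthful Mechanisms}

Non-additive valuations enter the proof as \emph{reports}. The agent who is treated unfairly can be taken to be additive.

\begin{application}\label{app:mms}
Let $n\geq2$, $m\geq2n$, and let $\VV$ be a rich class that contains the additive valuations. Suppose that a deterministic truthful mechanism on $\VV$ guarantees a $\rho$ fraction of the MMS to every agent whose own valuation is additive. Then $\rho\leq4n/\lfloor\log(m/n)\rfloor$.
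\end{application}

The coverage valuations form such a class. So for fixed $n$ the answer is $\Theta(1/\log m)$ on every class between the coverage and the subadditive valuations.

The same example limits \emph{envy-freeness up to one good} (EF1) \cite{LMMS04,Budish11}. Discarding all the goods is trivially EF1, so some condition on the discarded goods is needed.

\begin{application}\label{app:ef1}
Let $\VV$ be as in Application~\ref{app:mms}, and let $n\geq 2$ and $m\geq128n$. Suppose that a deterministic truthful mechanism on $\VV$ always makes every agent $\alpha$-EF1 toward every other agent and toward the set of unallocated goods. Then $\alpha\leq4n/(\lfloor\log(m/n)\rfloor-6)$.
\end{application}

In particular, for every fixed $n\geq2$ and large $m$, no truthful mechanism that allocates all goods to submodular agents is EF1, even up to a constant factor.

\subsubsection{The Cost of Non-Bossiness}

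Theorem~\ref{thm:mechanism} improves exponentially on the $O(1/m)$ bound of \cite{BMM24}, so it must violate one of their two conditions. Babaioff and Manaker Morag ask whether their impossibility survives without neutrality for more than two agents. It does, up to a factor that depends only on $n$.

\begin{proposition}\label{prop:nonbossy}
Let $n\geq2$ and $m\geq2n$. If a deterministic mechanism is truthful, non-bossy and $\rho$-MMS on the strict additive valuations, then $\rho\leq(n-1)/\lfloor m/(2n)\rfloor$.
\end{proposition}

For submodular valuations and fixed $n$ there are thus three regimes. The best guarantee is $\Theta(1)$ without incentives, $\Theta(1/\log m)$ with truthfulness, and $\Theta(1/m)$ with truthfulness and non-bossiness.

\subsubsection{Technical Contributions}

\paragraph{Working without non-bossiness.}
Earlier proofs move from profile to profile while keeping the allocation fixed. This is not possible for bossy mechanisms, where any change in one report may replace everything that is available to another agent. The chase never needs two profiles to have the same allocation. It accumulates statements of the form ``this bundle is unavailable against \emph{every} report that begins with this list''. Such statements remain true when the lists grow.

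\paragraph{Termination in place of symmetry.}
A mechanism that is not neutral may make a sparse and irregular family of bundles available, and a different family against each report. The proof never needs to know what these families look like. It takes whichever available bundle is largest, and it obtains protection from the fact that there are finitely many bundles. The chase may be exponentially long, but this does not affect the bound.

\subsection{Future Work}

Two gaps remain. First, the Protection Theorem uses non-additive reports. When all reports are additive, Theorem~\ref{thm:mechanism} and Proposition~\ref{prop:nonbossy} apply, but we do not know whether $1/\log m$ is the right order. Second, the two bounds in Theorem~\ref{thm:main} differ by a factor of $O(n\log n)$. Our impossibility lets only two agents interact, and determining the dependence on $n$ seems to call for a chase among many agents.

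\subsection{Related Work}

\subsubsection{Mechanism Design for Indivisible Goods}

Characterizations of truthful mechanisms for allocating bundles typically assume non-bossiness together with Pareto-efficiency \cite{Papai00,Papai01,Hatfield09}, or together with neutrality \cite{BMM24}. The two-agent characterization of \cite{ABCM17} assumes that all goods are allocated. It introduced the notion of an agent \emph{controlling} a set of goods, which \cite{BMM24} extends to more agents. Protection is a weaker relative of control: the other agent may take protected goods, but only as part of a small bundle. Studying a mechanism through the options that it leaves to each agent is a standard method, see Barber\`a \cite{Barbera83}. The fact that submodularity places no restriction on a strict and monotone preference is the counterpart of known results on supermodularity \cite{CE09,CVZ16}, and we include a proof.

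Our mechanism is a form of deferred acceptance \cite{GS62}. Its truthfulness is an instance of the phenomenon discovered by Dubins and Freedman \cite{DF81} and Roth \cite{Roth82}, and our proof follows the argument of Hatfield and Milgrom \cite{HM05} based on the law of aggregate demand. What we add is a choice of bundles and priorities for which that law holds and the outcome is fair. The chase also resembles the cumulative offer process of \cite{HM05}, although it is run inside an arbitrary mechanism.

\subsubsection{Fair Allocation of Indivisible Goods}

Truthful MMS approximation was first studied by Amanatidis, Birmpas and Markakis \cite{ABM16}, who analyzed serial-quota mechanisms. Deterministic truthful mechanisms with a constant guarantee exist for matroid-rank valuations \cite{BEF21}. Theorem~\ref{thm:main} shows that this cannot extend to all submodular valuations.

Recent work turns to randomized mechanisms that are truthful in expectation. For additive valuations, the ex-post MMS guarantee has improved from $1/n$ \cite{BT25} to $\Omega(1/\log n)$ \cite{BFM26} and then to $1/6$ \cite{MTW26}. Babaioff and Frosh \cite{BF26} prove upper bounds of $2/3$ for two agents and $9/10$ for $n\geq3$, which allow disposal and apply to deterministic mechanisms as well.

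\section{The Model}\label{sec:model}

A set $\MM$ of $m$ goods is to be allocated to agents $1,\ldots,n$.

\subsection{Valuations}

A \emph{valuation} is a function $v:2^{\MM}\to\mathbb{R}_{\geq0}$ with $v(\emptyset)=0$ that is \emph{monotone}: $v(S)\leq v(T)$ whenever $S\subseteq T$. It is
\begin{itemize}
\item \emph{additive} if $v(T)=\sum_{x\in T}v(\{x\})$ for all $T$;
\item a \emph{coverage} valuation if it is a nonnegative combination of functions of the form $T\mapsto\mathbf{1}[T\cap R\neq\emptyset]$;
\item \emph{submodular} if $v(S\cup\{x\})-v(S)\geq v(T\cup\{x\})-v(T)$ whenever $S\subseteq T$ and $x\notin T$;
\item \emph{XOS} if it is a maximum of additive valuations;
\item \emph{subadditive} if $v(S\cup T)\leq v(S)+v(T)$ for all $S,T$.
\end{itemize}
Each of these classes is contained in the next. A valuation is \emph{strict} if distinct sets have distinct values.

A \emph{strict and monotone preference} is a linear order on $2^{\MM}$ that ranks every set above its proper subsets. A class is \emph{rich} if every such order is the order by value of some valuation in the class.

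\begin{lemma}\label{lem:rich}
The class of coverage valuations is rich, and hence so is every class that contains it.
\end{lemma}

\begin{proof}
Given a strict and monotone preference, let $r(T)$ be the number of sets ranked below $T$, and put $g(T)=2^{-m\,r(T)}$. Then $v(T)=1-g(T)$ is a valuation that induces the preference. Define
\[
c(S)=\sum_{R\supseteq S}(-1)^{|R\setminus S|}g(R).
\]
The set $S$ has fewer than $2^m$ proper supersets $R$, and each has $g(R)\leq2^{-m}g(S)$. Hence $c(S)>0$. By M\"obius inversion, $g(T)=\sum_{S\supseteq T}c(S)$. Therefore
\[
v(T)=g(\emptyset)-g(T)=\sum_{S\subseteq\MM}c(S)\,\mathbf{1}[T\cap(\MM\setminus S)\neq\emptyset].\qedhere
\]
\end{proof}

\subsection{Mechanisms}

An \emph{allocation} is a tuple of $n$ pairwise disjoint subsets of $\MM$, which need not cover $\MM$. A (deterministic) \emph{mechanism} on a class $\VV$ is a map $f$ from $\VV^n$ to allocations. We write $f_i$ for the bundle of agent $i$.

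\begin{definition}[Truthfulness and non-bossiness]
A mechanism $f$ is \emph{truthful} if $v_i(f_i(v_i,v_{-i}))\geq v_i(f_i(v_i',v_{-i}))$ for all $i$, $v_i$, $v_i'$ and $v_{-i}$. It is \emph{non-bossy} if $f_i(v_i,v_{-i})=f_i(v_i',v_{-i})$ implies $f(v_i,v_{-i})=f(v_i',v_{-i})$. As in \cite{BMM24}, non-bossiness is required only on strict valuations.
\end{definition}

\begin{definition}[Fairness]
The \emph{maximin share} $\MMS(v)$ is the maximum of $\min_j v(T_j)$ over all partitions $(T_1,\ldots,T_n)$ of $\MM$. A mechanism is \emph{$\rho$-MMS} if at every profile each agent $i$ gets value at least $\rho\cdot\MMS(v_i)$. An agent with valuation $v$ and bundle $T$ is \emph{$\alpha$-EF1 toward} a set $S$ if $S=\emptyset$ or $v(T)\geq\alpha\cdot v(S\setminus\{x\})$ for some $x\in S$.
\end{definition}

\section{A Structure Theorem for Truthful Mechanisms}\label{sec:protection}

In this section we prove Theorem~\ref{thm:protection}. Fix a truthful mechanism $f$ on a rich class $\VV$, and fix the reports of agents $3,\ldots,n$. We suppress these reports from now on.

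\begin{definition}[Availability]
Let $i\in\{1,2\}$, and let $w\in\VV$ be a report of the other agent. A set $S$ is \emph{available to $i$ against $w$} if there is $u\in\VV$ such that the bundle of $i$ contains $S$ when she reports $u$ and the other agent reports $w$.
\end{definition}

\subsection{Lists}

A \emph{list} is a finite, possibly empty, sequence $L=(X_1,\ldots,X_k)$ of sets of goods. For a bundle $T$, let $\iota_L(T)$ be the least $r$ with $X_r\subseteq T$, and let $\iota_L(T)=\infty$ if there is no such $r$.

\begin{definition}
A valuation $u$ \emph{follows} the list $L$ if $\iota_L(T)<\iota_L(T')$ implies $u(T)>u(T')$.
\end{definition}

A valuation that follows a list also follows each of its prefixes, and every valuation follows the empty list. Moreover, every list is followed by some valuation in $\VV$. To see this, rank bundles with smaller $\iota_L$ higher, break ties in favor of larger bundles, and break the remaining ties arbitrarily. This is a strict and monotone preference, and $\VV$ is rich.

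\begin{lemma}\label{lem:first}
Suppose that $u\in\VV$ follows $(X_1,\ldots,X_k)$, that $X_k$ is available to agent $i$ against $w$, and that none of $X_1,\ldots,X_{k-1}$ is. Then the bundle that $i$ gets by reporting $u$ against $w$ contains $X_k$.
\end{lemma}

\begin{proof}
Let $L$ be the list and $T^*$ the bundle. Some report gives agent $i$ a bundle $T$ with $\iota_L(T)\leq k$. By truthfulness $u(T^*)\geq u(T)$, so $\iota_L(T^*)\leq\iota_L(T)\leq k$. We cannot have $\iota_L(T^*)<k$, since an earlier set on the list would then be available.
\end{proof}

\subsection{The Chase Lemma}

Let $a(t)=1$ for odd $t$ and $a(t)=2$ for even $t$. Given a sequence $S_1,\ldots,S_k$ of sets, we think of $S_t$ as named by agent $a(t)$. For $1\leq t\leq k$, let
\[
L_t=(\ldots,S_{t-4},S_{t-2},S_t)
\]
be the list of all the sets named by this agent up to step $t$. It starts with $S_1$ or $S_2$. Let $L_0$ be the empty list, and put $S_0=\MM$. The set $S_0$ does not appear on any list.

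\begin{definition}[Chase]
The sequence $S_1,\ldots,S_k$ is a \emph{chase} if for every $1\leq t\leq k$:
\begin{enumerate}
\item $S_t\cap S_{t-1}\neq\emptyset$, and
\item $S_t$ is available to agent $a(t)$ against \emph{some} valuation in $\VV$ that follows $L_{t-1}$.
\end{enumerate}
\end{definition}

The definition asks for availability against a single report. The next lemma derives from it unavailability against a whole family of reports.

\begin{lemma}[Chase Lemma]\label{lem:chase}
Let $S_1,\ldots,S_k$ be a chase and let $1\leq t<k$. Then $S_t$ is not available to agent $a(t)$ against \emph{any} valuation in $\VV$ that follows $L_{t+1}$.
\end{lemma}

\begin{proof}
We use strong induction on $t$. Write $i=a(t)$ and $j=a(t+1)$. Suppose that $w\in\VV$ follows $L_{t+1}$ and that $S_t$ is available to $i$ against $w$. By the definition of a chase, there is $u\in\VV$ that follows $L_t$ such that $S_{t+1}$ is available to $j$ against $u$. Consider the profile in which $i$ reports $u$ and $j$ reports $w$.

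Let $S_r$ be an entry of $L_t$ other than the last. Then $r\leq t-2$ and $L_{r+1}$ is a prefix of $L_{t+1}$, so $w$ follows $L_{r+1}$. By induction, $S_r$ is not available to $i$ against $w$. By Lemma~\ref{lem:first}, the bundle of $i$ contains $S_t$.

Now let $S_r$ be an entry of $L_{t+1}$ other than the last. Then $r\leq t-1$ and $L_{r+1}$ is a prefix of $L_t$, so $u$ follows $L_{r+1}$. By induction, $S_r$ is not available to $j$ against $u$. By Lemma~\ref{lem:first}, the bundle of $j$ contains $S_{t+1}$.

The two bundles are disjoint, while $S_t\cap S_{t+1}\neq\emptyset$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
Every chase has length at most $2^{m+1}$.
\end{lemma}

\begin{proof}
Let $t<t'$ be steps of the same agent. The set $S_{t'}$ is available to her against a valuation that follows $L_{t'-1}$. Since $t'-1\geq t+1$, this valuation also follows $L_{t+1}$, so by Lemma~\ref{lem:chase} the set $S_t$ is not available against it. Hence $S_t\neq S_{t'}$, and each agent names at most $2^m$ sets.
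\end{proof}

\subsection{Proving the Protection Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:protection}]
Start with the empty chase. As long as some set extends the current chase, extend it by such a set of maximum cardinality. By Lemma~\ref{lem:finite} this stops, with a chase $S_1,\ldots,S_k$ where $k\geq0$. Put $s_t=|S_t|$ for $0\leq t\leq k$, and $s_{k+1}=0$. By the greedy choice, the following holds for every $0\leq t\leq k$:
\begin{equation}\label{eq:greedy}
\parbox{0.82\textwidth}{every set that meets $S_t$, and is available to agent $a(t+1)$ against some valuation in $\VV$ that follows $L_t$, has at most $s_{t+1}$ goods.}
\end{equation}
For $t=k$ this holds because there is no such set.

For $j\in\{1,2\}$, let $w_j\in\VV$ follow the list of all the sets named by agent $j$. Then $w_{a(t)}$ follows $L_t$ for every $0\leq t\leq k$.

Fix $s\in\{1,\ldots,m\}$. Since $s_0=m$ and $s_{k+1}=0$, there is $t\in\{0,\ldots,k\}$ with $s_t\geq s>s_{t+1}$. Let $P$ be any set of $s$ goods from $S_t$. By \eqref{eq:greedy}, every set that meets $P$ and is available to agent $a(t+1)$ against $w_{a(t)}$ has fewer than $s$ goods. Thus $w_{a(t)}$ protects $s$ goods.
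\end{proof}

\section{A Matching Mechanism}\label{sec:mechanism}

In this section we prove Theorem~\ref{thm:mechanism}. Assume throughout that $m\geq n$.

\subsection{Deferred Acceptance on a Tree}

Fix a binary tree whose \emph{nodes} are sets of goods. The root is $\MM$, and every node with at least two goods is split into two children whose sizes differ by at most one. The tree has $2m-1$ nodes and depth $\lceil\log m\rceil$, and its leaves are the single goods. Any two nodes are either disjoint or nested.

A \emph{claim} is a pair $(i,X)$ of an agent and a node. The claim $(j,Y)$ \emph{beats} the claim $(i,X)$ if
\[
Y\subsetneq X,\qquad\text{or}\qquad Y=X\text{ and }j<i.
\]
This is a strict partial order on claims. In a set $C$ of claims, a claim is \emph{unbeaten} if no claim in $C$ beats it. We will use two facts. First, the unbeaten claims of $C$ have pairwise disjoint nodes, since of any two claims with intersecting nodes one beats the other. Second, the node of every claim in $C$ contains the node of an unbeaten claim of $C$.

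Suppose that each agent has a list of distinct nodes. A \emph{run} on these lists starts with no claims and repeats the following step for as long as possible.
\begin{quote}
Take the first agent who has no unbeaten claim and has not exhausted her list, and let her claim the next node on her list.
\end{quote}
Claims are never withdrawn, so a beaten claim stays beaten. Each agent therefore has at most one unbeaten claim at any time.

An agent whose list contains all nodes ends the run with an unbeaten claim. Otherwise she has claimed all $m$ leaves. Each leaf then carries an unbeaten claim, namely that of its claimant with the smallest index. These $m\geq n$ claims belong to the other $n-1$ agents, which is impossible.

\begin{definition}[The tree mechanism]
The list of each agent consists of all nodes in non-increasing order of her reported value, with ties broken by a fixed order. The mechanism performs the run on these lists and gives each agent the node of her unbeaten claim.
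\end{definition}

For example, suppose that two agents value all goods equally. Both claim $\MM$, and agent $1$ wins the tie. Agent $2$ then claims one half, which beats the claim of agent $1$ on $\MM$. Agent $1$ claims the same half and again wins the tie. Finally agent $2$ claims the other half.

A run makes at most $n(2m-1)$ claims, so the mechanism takes polynomial time.

\subsection{Truthfulness}

\begin{lemma}\label{lem:minimal}
Let $C$ be the final set of claims in the run on some lists, and let $D$ be a set of claims. Suppose that for each agent one of the following holds:
\begin{enumerate}
\item $D$ contains her claims on all the nodes of her list, or
\item $D$ contains her claims on a prefix of her list, and one of these claims is unbeaten in $D$.
\end{enumerate}
Then $C\subseteq D$.
\end{lemma}

\begin{proof}
Otherwise consider the first claim of the run that is not in $D$. The agent who makes it must satisfy the second condition, and she has already made all the claims in the prefix. At this moment each of them is beaten by a claim made so far, and all the claims made so far are in $D$. This contradicts the second condition.
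\end{proof}

The next lemma is the law of aggregate demand for our priorities. It is the reason for using a tree.

\begin{lemma}\label{lem:count}
If $C\subseteq D$, then $D$ has at least as many unbeaten claims as $C$.
\end{lemma}

\begin{proof}
The unbeaten claims of $C$ have pairwise disjoint nodes. Each of these nodes contains the node of an unbeaten claim of $D$, and nodes are nonempty.
\end{proof}

\begin{lemma}\label{lem:truthful}
The tree mechanism is truthful on the class of all valuations.
\end{lemma}

\begin{proof}
Fix an agent $i$ and the lists of the other agents. Suppose that some report gives $i$ the node $Y$. Consider the final sets of claims in four runs, which differ only in the list of $i$:
\begin{center}
\begin{tabular}{ll}
$C$: & her true list;\\
$C'$: & the list of the report that gives her $Y$;\\
$D$: & her true list, cut off after $Y$;\\
$E$: & the list that consists of $Y$ alone.
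\end{tabular}
\end{center}
In all four runs, each of the other agents ends with an unbeaten claim.

Since $(i,Y)\in C'$, Lemma~\ref{lem:minimal} gives $E\subseteq C'$. The claim $(i,Y)$ is unbeaten in $C'$, so it is unbeaten in $E$. Thus $E$ has $n$ unbeaten claims.

Suppose that $i$ has no unbeaten claim in $D$. Then she has exhausted her list, so $(i,Y)\in D$, and Lemma~\ref{lem:minimal} gives $E\subseteq D$. But $D$ has only $n-1$ unbeaten claims, which contradicts Lemma~\ref{lem:count}.

So $i$ has an unbeaten claim in $D$, and Lemma~\ref{lem:minimal} gives $C\subseteq D$. The node that $i$ gets by reporting truthfully is therefore $Y$ or precedes $Y$ on her true list.
\end{proof}

\subsection{The Guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:mechanism}]
By Lemma~\ref{lem:truthful}, only the MMS guarantee remains to be proved. Let $X_1,\ldots,X_n$ be the allocated nodes. Choose a good $g_j\in X_j$ for each $j$, and let $G=\{g_1,\ldots,g_n\}$. Fix an agent $i$ with a subadditive valuation $v_i$.

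Every node that precedes $X_i$ on the list of $i$ was claimed by her. It therefore contains the node of an unbeaten claim, and so it meets $G$. Hence
\begin{equation}\label{eq:free}
v_i(Z)\leq v_i(X_i)\qquad\text{for every node $Z$ with }Z\cap G=\emptyset.
\end{equation}

The maximal nodes that are disjoint from $G$ partition $\MM\setminus G$. We count them by depth. Put $d=\lceil\log m\rceil$ and $k=\lfloor\log n\rfloor\leq d$. Those of depth at most $k$ are pairwise disjoint and do not cover $\MM$, so there are at most $2^k-1\leq n-1$ of them. At each greater depth there are at most $n$, since the sibling of each one meets $G$.

Adding the set $\{g_i\}\subseteq X_i$, we find that $\MM\setminus(G\setminus\{g_i\})$ is a union of at most $n(d-k+1)$ sets. By \eqref{eq:free} and monotonicity, each of them is worth at most $v_i(X_i)$. In any partition of $\MM$ into $n$ parts, some part avoids the $n-1$ goods of $G\setminus\{g_i\}$. By monotonicity and subadditivity,
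\[
\MMS(v_i)\leq v_i\big(\MM\setminus(G\setminus\{g_i\})\big)\leq n(d-k+1)\,v_i(X_i).
\]
Finally, $d-k+1\leq\log(m/n)+3$.
\end{proof}

\section{Implications for Fair Division}\label{sec:implications}

\subsection{The Maximin Share}

Let $m\geq2n$, and put $\Lambda=\lfloor\log(m/n)\rfloor\geq1$. We first put the Protection Theorem in the form that we use.

\begin{lemma}\label{lem:scales}
Let $f$ be a truthful mechanism on a rich class. There are an agent $i$, reports of the other agents, a set $I\subseteq\{0,\ldots,\Lambda-1\}$ with $|I|\geq\Lambda/2$, and pairwise disjoint sets $(Q_\ell)_{\ell\in I}$ with $|Q_\ell|=n2^\ell$, such that the following holds. Whatever agent $i$ reports, her bundle $T$ satisfies
\begin{equation}\label{eq:scales}
T\cap Q_\ell\neq\emptyset\quad\Longrightarrow\quad|T|<2n\cdot2^\ell\qquad\text{for all }\ell\in I.
\end{equation}
\end{lemma}

\begin{proof}
Fix arbitrary reports of agents $3,\ldots,n$, and apply Theorem~\ref{thm:protection} to the sizes $2n\cdot2^\ell\leq m$ for $0\leq\ell<\Lambda$. One of the reports $w_1,w_2$ protects $2n\cdot2^\ell$ goods for all $\ell$ in a set $I$ with $|I|\geq\Lambda/2$. Fix this report, let $P_\ell$ be the protected sets, and let $i$ be the other one of agents $1,2$.

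Choose $Q_\ell\subseteq P_\ell$ in increasing order of $\ell$. The sets chosen earlier contain fewer than $n2^\ell$ goods in total, so $P_\ell$ has at least $n2^\ell$ unused goods. Every bundle that $i$ can get is available to her, which gives \eqref{eq:scales}.
\end{proof}

\begin{proof}[Proof of Application~\ref{app:mms}]
Take the data of Lemma~\ref{lem:scales}. Let $v$ be the additive valuation that gives value $2^{-\ell}$ to each good of $Q_\ell$, and value $0$ to all other goods. Splitting every $Q_\ell$ into $n$ equal parts shows that $\MMS(v)\geq|I|\geq\Lambda/2$.

Let $T$ be the bundle of agent $i$ when she reports $v$. By \eqref{eq:scales}, each good in $T$ is worth less than $2n/|T|$. Hence $v(T)<2n$, and $\rho\leq4n/\Lambda$.
\end{proof}

Capping the value of each scale reduces the dependence on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:mechanism}. For the upper bound, let $f$ be truthful and $\rho$-MMS on $\VV$. The class $\VV$ is rich by Lemma~\ref{lem:rich}, so Lemma~\ref{lem:scales} applies. Define
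\[
\hat v(T)=\sum_{\ell\in I}\min\left\{1,\;\frac{|T\cap Q_\ell|}{2^\ell}\right\}.
\]
Each term is a nondecreasing concave function of $|T\cap Q_\ell|$, so $\hat v$ is a submodular valuation. Splitting every $Q_\ell$ into $n$ equal parts again gives $\MMS(\hat v)\geq|I|\geq\Lambda/2$.

Let $T$ be the bundle of agent $i$ when she reports $\hat v$. We claim that $\hat v(T)\leq\lceil\log n\rceil+2$, and may assume that $T\neq\emptyset$. The terms with $2^\ell\geq|T|$ contribute at most $\sum_\ell|T\cap Q_\ell|/|T|\leq1$ in total. By \eqref{eq:scales}, every other nonzero term satisfies
\[
\frac{|T|}{2n}<2^\ell<|T|.
\]
There are at most $\lceil\log(2n)\rceil=\lceil\log n\rceil+1$ such values of $\ell$, and each contributes at most $1$. This proves the claim, and so $\rho\leq(2\lceil\log n\rceil+4)/\Lambda$.
\end{proof}

\subsection{Envy-based Notions}

\begin{proof}[Proof of Application~\ref{app:ef1}]
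Use the profile from the proof of Application~\ref{app:mms}. There $v(\MM)=n|I|$, every good is worth at most $1$, and agent $i$ gets value less than $2n$. The other $n-1$ bundles and the set of unallocated goods are together worth more than $n|I|-2n$. One of these $n$ sets is therefore worth more than $|I|-2$, and more than $|I|-3$ after any one good is removed. Since $\Lambda\geq7$, we have $|I|-3\geq(\Lambda-6)/2>0$. Hence $\alpha\leq4n/(\Lambda-6)$.
\end{proof}

\subsection{Non-Bossy Mechanisms}

In this subsection all reports are strict additive valuations, and availability refers to this class. A \emph{lexicographic} report orders the goods and gives the $r$-th good the value $2^{m-r}$. By truthfulness, an agent who makes such a report gets her first good whenever it is available. The notion of winning a good below is a variant of control \cite{ABCM17,BMM24}.

\begin{proof}[Proof of Proposition~\ref{prop:nonbossy}]
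Assume that $\rho>0$, and fix the reports of agents $3,\ldots,n$. We begin with two observations about agents $1$ and $2$.

\emph{(a) If an agent gets $A$ and switches to any lexicographic report that ranks the goods of $A$ first, the allocation does not change.} The new report prefers $A$ to every set that does not contain $A$, so her new bundle contains $A$. If it contained more, the switch would be profitable at her old valuation, under which all goods have positive value. So she gets $A$, and non-bossiness applies.

\emph{(b) Against any report, at most $n-1$ goods are unavailable to an agent.} Suppose that $n$ goods are unavailable, and consider strict additive valuations that approach value $1$ on these goods and $0$ on the rest. The MMS tends to $1$ and the value she gets tends to $0$, which contradicts $\rho>0$.

Say that one of the two agents \emph{wins} a good $x$ if $x$ is available to her against some lexicographic report that ranks $x$ first. No good is won by both agents, since both would get it at the profile formed by the two witnessing reports.

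We claim that if agent $2$ gets $B$ at some profile, then agent $1$ wins all but at most $n-1$ goods of $B$. At that profile, let agent $1$ report $u$ and get $A$. By (a), the two agents get $(A,B)$ at $(u,w)$ for every lexicographic $w$ that ranks $B$ first. Fix one such $w$. By (b), it suffices to show that agent $1$ wins each good $x\in B$ that is available to her against $w$.

Let $w'$ be lexicographic, ranking $x$ first and the rest of $B$ next. Let $u'$ be lexicographic, ranking $x$ first and $A$ next. Suppose that $x$ is not available to agent $1$ against $w'$. At $(u,w')$ the agents get $(A,B)$. So at $(u',w')$, where she cannot get $x$, agent $1$ gets a superset of $A$, and as in (a) she gets exactly $A$. By non-bossiness, agent $2$ gets $B$ at $(u',w')$. By (a), she also gets $B$ at $(u',w)$. But at $(u',w)$ agent $1$ gets $x\in B$, a contradiction. Hence $x$ is available against $w'$, and the claim follows. The same claim holds with the agents exchanged.

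One of the two agents, say agent $1$, wins at most $m/2$ goods. Let $X$ be the set of goods that she does not win. By the claim, agent $2$ never gets more than $n-1$ goods of $X$. Let her valuation approach value $1$ on each good of $X$ and $0$ on the rest. Her MMS tends to $\lfloor|X|/n\rfloor\geq\lfloor m/(2n)\rfloor$, so $\rho\lfloor m/(2n)\rfloor\leq n-1$.
\end{proof}

For fixed $n$ the order $1/m$ is attained, even for subadditive valuations, by letting the agents pick one good each in a fixed order. This mechanism is truthful and non-bossy. Each agent gets at least the value of her $n$-th best good. Her MMS is at most $m-n+1$ times this value, because some part of any partition avoids her best $n-1$ goods.

\end{document}
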